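\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\newpar}{\par\medskip\refstepcounter{para}\noindent\textbf{\thepara.}\ }
\newenvironment{Definition}{{\sc Definition.}}{\par}
\newenvironment{Theorem}{{\sc Theorem.}}{\par\smallskip}
\newenvironment{Proposition}{{\sc Proposition.}}{\par\smallskip}
\newenvironment{Lemma}{{\sc Lemma.}}{\par\smallskip}
\newenvironment{Corollary}{{\sc Corollary.}}{\par\smallskip}
\newenvironment{Proof}{\par\smallskip\noindent{\sc Proof:}}{\hfill$\square$\par\smallskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ACw}{\mathrm{AC}_\omega}
\newcommand{\ACf}{\mathrm{AC}_\omega^{\mathrm{fin}}}
\newcommand{\cstar}{$\mathrm{C}^*$}
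\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}

\title[Reflexive spaces without Choice]{The Hahn--Banach theorem and weak compactness for reflexive spaces without Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hahn--Banach theorem for Asplund spaces, separable or not, is provable in ZF. Weak compactness of the unit ball is not, and we determine its strength. For Hilbert spaces, for uniformly convex spaces, and for all spaces that are reflexive in the sense of James's criterion, it is equivalent to the possibility of choosing an orthonormal basis in each term of a sequence of finite-dimensional Hilbert spaces. This is strictly stronger than weak compactness of the unit balls of the spaces $\ell^2(I)$, and so both parts of a question of Morillon are answered. The proofs use set-theoretic absoluteness.
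\end{abstract}

\maketitle

Blackadar and Farah \cite{BF} used Shoenfield's Absoluteness Theorem to remove the Axiom of Choice from theorems about separable Banach spaces and \cstar-algebras. Here their method is carried over to nonseparable spaces, which have no real codes. We make the space separable by forcing, and use absoluteness to bring classical theorems into the generic extension. We then look for a solution that does not depend on the generic enumeration. Such a solution already exists in the original universe.

Our main application is to weak compactness. Morillon proved that the unit ball of every space $\ell^2(I)$ is weakly compact if and only if the Axiom of Choice holds for countable families of finite sets. She asked whether this case implies the case of arbitrary Hilbert spaces, and whether the case of Hilbert spaces implies that of uniformly convex spaces \cite[Question~1]{Mor10}. The first implication is not provable in ZF (Theorem~\ref{T.Independence}). The second one is, and its conclusion extends to reflexive spaces and to duals of Asplund spaces (Theorem~\ref{T.Compact}). All of these compactness statements are equivalent to a choice principle about finite-dimensional spaces.

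Along the way we prove in ZF that every Asplund space satisfies the Hahn--Banach theorem (Theorem~\ref{T.HB}). An example shows that this can fail for an $\ell^2$-sum of copies of a separable space that does not contain $\ell^1$.

\tableofcontents

\section{Banach Spaces}

\newpar
We work in ZF, and scalars are real. A metric space is \emph{complete} if every decreasing sequence of nonempty closed sets whose diameters tend to $0$ has a common point. This is the $\sigma$-completeness of \cite{BFK}, and it is equivalent to the convergence of all Cauchy filters. Banach and Hilbert spaces are complete in this sense. A space is \emph{compact} if every family of closed sets with the finite intersection property has a common point. We write $B_X$ for the closed unit ball of $X$. The Axiom of Countable Choice is denoted $\ACw$, and its restriction to families of finite sets is denoted $\ACf$.

\newpar\label{P.HBP}
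A normed space $X$ has the \emph{Hahn--Banach property} if the following holds. Whenever $p$ is a continuous sublinear functional on $X$ and $g\leq p$ is a linear functional on a subspace $Y$, there is a linear extension $f\leq p$ of $g$ to $X$. It is enough that every continuous sublinear functional has a linear minorant. Indeed,
\[
q(x)=\inf_{y\in Y}\bigl(p(x+y)-g(y)\bigr)
\]
is sublinear and satisfies $-p(-x)\leq q(x)\leq p(x)$, and each linear $f\leq q$ extends $g$. If $X$ has the Hahn--Banach property, then $X^*$ is norming and closed convex subsets of $X$ are weakly closed (see \cite{DoM}).

\newpar
Separable spaces have the Hahn--Banach property in ZF. Dodu and Morillon \cite{DoM} proved it in ZF for uniformly convex Banach spaces with a G\^ateaux differentiable norm. Using Dependent Choices (DC), they proved it for all Banach spaces with a G\^ateaux differentiable norm. Albius and Morillon \cite{AM} proved it in ZF for uniformly smooth spaces. Some hypothesis is needed, since $\ell^\infty/c_0$ has no nonzero bounded functional when all sets of reals have the Property of Baire.

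\section{Asplund Spaces and the Hahn--Banach Theorem}

Definitions that are equivalent in ZFC often come apart in ZF. We choose forms of the Asplund property and of reflexivity that do not mention the dual space. Both turn out to be absolute (Proposition~\ref{P.Absolute}).

\newpar\label{D.Asplund}
\begin{Definition}
A continuous sublinear functional $p$ on a normed space $X$ is \emph{rough} if there is $\eps>0$ such that for all $x\in X$ and $\delta>0$ some $h\in X$ with $\|h\|<\delta$ satisfies
\[
p(x+h)+p(x-h)-2p(x)>\eps\|h\|.
\]
The space $X$ is \emph{Asplund} if it carries no rough continuous sublinear functional.
\end{Definition}

\smallskip
Roughness goes back to Leach and Whitfield \cite{LW}. For Banach spaces in ZFC this is the usual notion of an Asplund space (see \cite[Chapter~I]{DGZ}).

\newpar
\begin{Definition}
For $\theta>0$ let $J_\theta(X)$ be the tree of finite sequences $(x_1,\dots,x_n)$ in $B_X$ such that
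\[
\dist\bigl(\conv\{x_1,\dots,x_k\},\conv\{x_{k+1},\dots,x_n\}\bigr)\geq\theta\qquad(1\leq k<n).
\]
A normed space $X$ is \emph{absolutely reflexive} if for every $\theta>0$ there is an ordinal-valued function on $J_\theta(X)$ that strictly decreases under proper extension.
\end{Definition}

\smallskip
Under DC this says that no $J_\theta(X)$ has an infinite branch. In ZFC, by a theorem of James \cite{James}, a Banach space has this property if and only if it is reflexive. See \cite{Mor05} for a comparison of several notions of reflexivity without Choice.

\newpar\label{P.Examples}
\begin{Proposition}
Uniformly convex spaces are absolutely reflexive, and absolutely reflexive spaces are Asplund. For every set $I$, the space $c_0(I)$ is Asplund.
\end{Proposition}

\newpar\label{T.HB}
\begin{Theorem}
Every Asplund space $X$ has the Hahn--Banach property. Moreover, there is a function that assigns a linear minorant to each continuous sublinear functional on $X$.
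\end{Theorem}

\newpar\label{T.Reflexive}
\begin{Theorem}
If $X$ is an absolutely reflexive Banach space, then $X^*$ is absolutely reflexive and the natural map from $X$ to $X^{**}$ is a surjective isometry.
\end{Theorem}

These three results are proved in \ref{Pf.Examples}, \ref{Pf.HB} and \ref{Pf.Reflexive}.

\subsection{A sum of separable spaces without $\ell^1$ for which the Hahn--Banach theorem fails}

\newpar\label{P.Model}
Both of our limiting examples come from one permutation model (see \cite[Chapter~4]{JechAC} for the method). Let $E$ be a normed space and $\Gamma$ a group of linear isometries of $E$. The atoms are identified with the elements of $\omega\times E$, and $\Gamma^\omega$ acts by $\gamma(n,x)=(n,\gamma_nx)$. The filter of subgroups is generated by
\[
G_m=\{\gamma\in\Gamma^\omega:\gamma_n=1\text{ for all }n<m\},\qquad m\in\omega.
\]
Call the resulting model $\mathcal N(E,\Gamma)$. It contains the sequence of normed spaces $E_n=\{n\}\times E$, and in it each $E_n$ is isometric to $E$. Models of this kind built from circles have been used to study compact metric spaces in ZF; see e.g.\ \cite{KTW}.

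\newpar
\begin{Proposition}
There is a separable normed space $E$, whose completion does not contain $\ell^1$, such that the following is consistent with ZF: the $\ell^2$-sum of some sequence of isometric copies of $E$ does not have the Hahn--Banach property.
\end{Proposition}

\begin{Proof}
Let $E$ be the space of $C^1$ functions on the circle $\T$ with the norm $\|x\|_\infty+\var_2(x)$. Here $\var_2(x)$ is the supremum of $(\sum_i|x(t_{i+1})-x(t_i)|^2)^{1/2}$ over all finite cyclically ordered families $(t_i)$. Differentiation shows that the completion of $E$ is isomorphic to the sum of $\R$ and a hyperplane in the James function space, and the latter space does not contain $\ell^1$ \cite{LS}. The group $\Gamma$ of M\"obius transformations of the unit disk acts on $E$ by isometries, and it preserves the functional $x\mapsto\max x$.

In $\mathcal N(E,\Gamma)$ the formula $p(x)=\sum_n2^{-n}\max x_n$ therefore defines a continuous sublinear functional on the $\ell^2$-sum of the $E_n$. A linear minorant $f$ of $p$ in the model would be fixed by some $G_m$. The restriction of $2^mf$ to $E_m$ would then be a $\Gamma$-invariant, positive, unital functional on $C^1(\T)$. This is impossible, because $\Gamma$ preserves no probability measure on $\T$. The statement just proved is boundable, so it transfers to ZF by the Jech--Sochor theorem \cite[Theorem~6.1]{JechAC}.
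\end{Proof}

\section{Weak Compactness of Unit Balls}

\newpar
The \emph{convex topology} of a normed space is the weakest topology in which all norm-closed convex sets are closed. It is at least as fine as the weak topology, and the two agree when the space has the Hahn--Banach property. We keep the names that \cite{Mor10} gives to the following statements.
\begin{enumerate}
\item[(A1)] The unit ball of every uniformly convex Banach space is compact in the convex topology.
\item[(A2)] The unit ball of every Hilbert space is weakly compact.
\item[(A3)] For every set $I$, the unit ball of $\ell^2(I)$ is weakly compact.
\end{enumerate}
Clearly (A1) implies (A2) and (A2) implies (A3). Fossy and Morillon \cite{FM} derived (A2) from $\ACw$. Morillon derived (A1) from $\ACw$ in \cite{Mor08}, and proved in \cite{Mor10} that (A3) is equivalent to $\ACf$. Question~1 of \cite{Mor10} asks whether (A2) implies (A1) and whether (A3) implies (A2).

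\newpar\label{T.Compact}
\begin{Theorem}
The following are equivalent in ZF.
\begin{enumerate}
\item\label{i.H} The unit ball of every Hilbert space is weakly compact.
\item\label{i.UC} The unit ball of every uniformly convex Banach space is compact in the convex topology.
\item\label{i.R} The unit ball of every absolutely reflexive Banach space is weakly compact.
\item\label{i.A} The unit ball of the dual of every Asplund space is weak*-compact.
\item\label{i.M} Every complete, totally bounded metric space is compact.
\item\label{i.F} For every sequence $(E_n)$ of finite-dimensional inner product spaces there is a sequence whose $n$th term is an ordered orthonormal basis of $E_n$.
\end{enumerate}
In particular, (A2) implies (A1).
\end{Theorem}

The proof needs the following ZF theorem, which is proved in \ref{Pf.Embedding}.

\newpar\label{P.Embedding}
\begin{Proposition}
For every nonempty totally bounded metric space $M$ there are a Hilbert space $H$, an injection $\iota\colon M\to H$, and a sequence of finite-dimensional subspaces of $H$ such that
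\begin{enumerate}
\item[(i)] $\iota$ and $\iota^{-1}$ are uniformly continuous;
\item[(ii)] $\iota[M]$ is included in the closure of the union of these subspaces.
\end{enumerate}
\end{Proposition}

\newpar
We now prove Theorem~\ref{T.Compact}, except for the implication from \eqref{i.M} to \eqref{i.A}, which is proved in \ref{Pf.Alaoglu}.

\begin{Proof}
Assume \eqref{i.A}, and let $X$ be an absolutely reflexive Banach space. By Theorem~\ref{T.Reflexive} and Proposition~\ref{P.Examples}, $X$ is the dual of the Asplund space $X^*$. This gives \eqref{i.R}.

A uniformly convex space is absolutely reflexive and has the Hahn--Banach property, so its convex and weak topologies coincide. Hence \eqref{i.R} implies \eqref{i.UC}, and \eqref{i.UC} clearly implies \eqref{i.H}.

Assume \eqref{i.H}. To prove \eqref{i.F} we may suppose that $d_n=\dim E_n\geq1$ for all $n$. Let $H$ be the $\ell^2$-sum of the spaces $E_n^{d_n}$. Let $F_n$ consist of those vectors in $B_H$ whose $n$th component is an ordered orthonormal basis of $E_n$ multiplied by $2^{-n-1}d_n^{-1/2}$. Each $F_n$ is weakly closed. Finitely many choices show that these sets have the finite intersection property. A point of $\bigcap_nF_n$ provides the required bases.

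Assume \eqref{i.F}. Let $M$ be nonempty, complete and totally bounded, and apply Proposition~\ref{P.Embedding}. Choose bases in the finite-dimensional subspaces. Their rational linear combinations show that the closed span $H_0$ of these subspaces is separable. By (i), the set $\iota[M]\subseteq H_0$ is complete and totally bounded. Closed subsets of separable Banach spaces are separable in ZF \cite[\S2]{BF}, and a separable, complete, totally bounded space is compact in ZF. So $M$ is compact, and \eqref{i.M} holds.
\end{Proof}

\subsection{A model in which (A3) holds and (A2) fails}

\newpar\label{T.Independence}
\begin{Theorem}
If ZF is consistent, then (A3) does not imply (A2) in ZF.
\end{Theorem}

\begin{Proof}
Consider the model $\mathcal N(\R^2,\mathrm{SO}(2))$ of \ref{P.Model}. It contains no sequence of unit vectors $e_n\in E_n$, because $G_m$ moves every unit vector of $E_m$.

To see that $\ACf$ holds there, let $(F_n)$ be a sequence of nonempty finite sets in the model, fixed by $G_m$. The group $G_m$ is divisible, so it has no nontrivial finite quotient. It therefore acts trivially on each $F_n$. Thus any choice function for $(F_n)$ in the surrounding universe is fixed by $G_m$, and it belongs to the model.

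By Pincus's transfer theorem, a conjunction of injectively boundable statements that holds in a permutation model is consistent with ZF (\cite{Pincus}; see \cite[Note~103]{HR}). The axiom $\ACf$ is injectively boundable. The existence of a sequence of Euclidean planes with no sequence of unit vectors is boundable, hence also injectively boundable. So ZF is consistent with $\ACf$ together with the failure of Theorem~\ref{T.Compact}\,\eqref{i.F}. In such a model (A3) holds by \cite{Mor10}, and (A2) fails by Theorem~\ref{T.Compact}.
\end{Proof}

\section{Absoluteness}

\subsection{Making a space separable}

\newpar\label{P.Collapse}
Let $D$ be a set that includes $\R$ and all of the spaces under discussion. Let $G$ be generic over the universe $V$ for the poset of finite partial functions from $\omega$ to $D$. Then $V[G]$ satisfies ZF, and $D$ is countable in $V[G]$. As usual, assertions about $V[G]$ abbreviate assertions about the forcing relation. Whatever we conclude about $V$ is therefore a theorem of ZF.

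A metric space $M\in V$ is countable in $V[G]$, and we write $\widetilde M$ for its completion there. A normed space $X\in V$ becomes a countable normed vector space over $\Q$, and $\widetilde X$ is a separable Banach space. We identify $f\in X^*$ with its continuous extension to $\widetilde X$. In this way the dual $X^*$ computed in $V$ is an isometric subset of the dual $\widetilde X^*$ computed in $V[G]$. Write $\widetilde B$ for the unit ball of $\widetilde X^*$. It is weak*-compact in ZF \cite[\S2]{BF}, and its weak* topology is the topology of pointwise convergence on $X$.

\newpar\label{P.Shoenfield}
Any countable structure in $V[G]$ is coded by a real $z$, and $L[z]$ is a model of ZFC. Shoenfield's theorem says that a $\Sigma^1_2$ or $\Pi^1_2$ statement with parameter $z$ holds in $L[z]$ if and only if it holds in $V[G]$ (see \cite[Theorem~25.20]{JechST}). The use of this fact to eliminate Choice from separable functional analysis is the idea that we take from \cite{BF}.

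We also use three textbook facts about separable spaces in $V[G]$. They are the compactness of the closed convex hull of a compact set, the closest point property in a Hilbert space, and the spectral theorem for compact operators. Their proofs need no Choice once a dense sequence is fixed.

\subsection{Returning to the ground model}

\newpar
Call an object of $V[G]$ \emph{canonical} if it is definable in $V[G]$ from parameters in $V$. For example, $\widetilde M$, $\widetilde X$ and $\widetilde B$ are canonical, whereas the code $z$ in general is not. The first part of the next lemma is the well-known homogeneity of the collapse.

\newpar\label{L.Descent}
\begin{Lemma}
Let $S\in V$.
\begin{enumerate}
\item\label{d.1} Every canonical subset of $S$ belongs to $V$. So does every canonical real-valued or ordinal-valued function on $S$.
\item\label{d.2} If $M$ is a complete metric space in $V$, then every canonical function from $S$ to $\widetilde M$ takes its values in $M$ and belongs to $V$.
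\item\label{d.3} Every canonical element of $\widetilde X^*$ belongs to $X^*$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
Permutations of $\omega$ act on the poset by automorphisms, and any condition can be moved to one that is compatible with any other given condition. So the empty condition decides every statement whose parameters are in $V$. A canonical subset of $S$ can thus be defined in $V$ from the forcing relation. For functions, apply this to the graph in the ordinal-valued case and to $\{(s,r)\in S\times\Q:r<\varphi(s)\}$ in the real-valued case. This proves \eqref{d.1}.

For \eqref{d.2}, let $s\mapsto a_s$ be canonical. The function $(s,y)\mapsto d(a_s,y)$ on $S\times M$ belongs to $V$ by \eqref{d.1}. The sets $\{y\in M:d(a_s,y)\leq1/n\}$ form, in $V$, a decreasing sequence of nonempty closed sets with diameters at most $2/n$. Their common point is $a_s$.

For \eqref{d.3}, the restriction of a canonical functional to $X$ belongs to $V$ by \eqref{d.1}. It is additive and Lipschitz, hence linear and bounded.
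\end{Proof}

\subsection{Asplund spaces and reflexivity are absolute}

\newpar
In $V[G]$, a \emph{slice} of a set $K\subseteq\widetilde X^*$ is a nonempty set of the form $\{f\in K:f(x)>r\}$ with $x\in X$ and $r\in\Q$. For a rational $\eps>0$ we use the dentability version of Szlenk's derivation \cite{Szlenk}. Let $D^\eps_0=\widetilde B$. Obtain $D^\eps_{\alpha+1}$ from $D^\eps_\alpha$ by removing all of its slices of norm diameter at most $\eps$, and take intersections at limit ordinals. Each $D^\eps_\alpha$ is canonical, convex and weak*-compact.

\newpar\label{P.Absolute}
\begin{Proposition}
Let $X\in V$ be a normed space, and let $z$ be a real in $V[G]$ that codes $X$. Let $X_z$ be the completion of $X$ computed in $L[z]$.
\begin{enumerate}
\item\label{a.1} If $X$ is Asplund in $V$, then for every rational $\eps>0$ some $D^\eps_\alpha$ is empty.
\item\label{a.2} If $X_z$ is an Asplund space in $L[z]$, then $X$ is Asplund in $V$.
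\item\label{a.3} $X$ is absolutely reflexive in $V$ if and only if $X_z$ is reflexive in $L[z]$.
\end{enumerate}
\end{Proposition}

\begin{Proof}
\eqref{a.1} Otherwise the derivation stabilizes at a nonempty canonical set $K$ all of whose slices have diameter greater than $\eps$. By Lemma~\ref{L.Descent}, the function $p(x)=\max_{f\in K}f(x)$ on $X$ belongs to $V$. It is $1$-Lipschitz and sublinear.

Fix $x\in X$ and a rational $t>0$. The set $\{f\in K:f(x)>p(x)-t\eps/4\}$ includes a slice, so it contains $f$ and $g$ with $\|f-g\|>\eps$. Choose $h\in X$ with $\|h\|\leq t$ and $(f-g)(h)>t\eps$. Then
\[
p(x+h)+p(x-h)\geq f(x)+g(x)+(f-g)(h)>2p(x)+\tfrac\eps2\|h\|.
\]
So $p$ is rough in $V$, a contradiction.

\eqref{a.2} Suppose that $X$ is not Asplund in $V$. Then $V[G]$ satisfies the statement that some Lipschitz, subadditive, positively $\Q$-homogeneous function on the countable space $X$ is rough on $X$. This statement is $\Sigma^1_1$ in $z$, so it holds in $L[z]$.

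Work in $L[z]$. Let $p$ be such a function, rough with constant $\eps$, and extend it to $X_z$. Let $K$ be the bounded set of its linear minorants. In the dual of an Asplund space, every nonempty bounded set has weak* slices of arbitrarily small diameter \cite{NP}. Since $X$ is dense, there are $x\in X$ and $\eta>0$ such that $\{f\in K:f(x)>p(x)-\eta\}$ has diameter at most $\eps$. If $\|h\|$ is small enough, this set contains functionals $f$ and $g$ with $f(x+h)=p(x+h)$ and $g(x-h)=p(x-h)$. Then
\[
p(x+h)+p(x-h)-2p(x)\leq(f-g)(h)\leq\eps\|h\|,
\]
contrary to roughness.

\eqref{a.3} It suffices to consider rational $\theta$. Membership in $J_\theta(X)$ can be tested with rational convex combinations, so this tree is the same in all three models.

If $X_z$ is not reflexive, James's theorem in $L[z]$ gives an infinite branch of some $J_\theta(X_z)$. A small perturbation yields an infinite branch of $J_{\theta/2}(X)$. So this tree has no rank function in $V$.

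If $X_z$ is reflexive, then each $J_\theta(X)$ is well-founded in $L[z]$. It has a rank function there, and hence in $V[G]$. The least rank function is canonical, so it belongs to $V$.
\end{Proof}

\subsection{Canonical points}

The following construction of a center is due to Brodskii and Milman \cite{BM}. We include it to show that it involves no choices.

\newpar\label{L.Center}
\begin{Lemma}
There is a formula that, provably in ZF, defines a point $c(C)\in C$ for every nonempty norm-compact convex subset $C$ of a normed space.
\end{Lemma}

\begin{Proof}
Let $r(x)=\max_{y\in C}\|x-y\|$. Let $C'$ be the set of points of $C$ at which the continuous convex function $r$ attains its minimum. It is nonempty, compact and convex, and $\diam C'\leq\min_Cr$.

Suppose that $d=\diam C>0$. Among the subsets of $C$ whose distinct points are all at distance $d$, there is a finite one $F$ of largest size. Let $b$ be its barycenter. If $\|b-y\|=d$ for some $y\in C$, then $\|x-y\|=d$ for all $x\in F$, and $y$ could be added to $F$. So $r(b)<d$, and therefore $C'\neq C$.

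Iterate the operation $C\mapsto C'$ along the ordinals, taking intersections at limits. All of the sets are nonempty by compactness. The sequence stabilizes, necessarily at a singleton $\{c(C)\}$.
\end{Proof}

The next lemma reduces weak*-compact sets to norm-compact ones. In ZFC, slices of small diameter are a classical source of fixed points for groups of isometries \cite{NP}. Here we need a definable point rather than a fixed one.

\newpar\label{L.Core}
\begin{Lemma}
Let $X$ be Asplund in $V$. In $V[G]$ there is a canonical map that sends each nonempty weak*-compact set $K\subseteq\widetilde B$ to a nonempty norm-compact set $N(K)\subseteq K$. If $K$ is convex, then so is $N(K)$.
\end{Lemma}

\begin{Proof}
Fix a rational $\eps>0$. By Proposition~\ref{P.Absolute}\,\eqref{a.1} and compactness, there is a largest ordinal $\alpha$ such that $K\cap D^\eps_\alpha\neq\emptyset$. Put $K^\eps=K\cap D^\eps_\alpha$. This set misses $D^\eps_{\alpha+1}$, so it is covered by slices of $D^\eps_\alpha$ of diameter at most $\eps$. By compactness, finitely many of them suffice.

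Let $K_0=K$, $K_{n+1}=(K_n)^{1/(n+1)}$ and $N(K)=\bigcap_nK_n$. This set is nonempty, weak*-compact and totally bounded in norm. The norm and weak* topologies agree on a totally bounded set, so $N(K)$ is norm-compact. Convexity is preserved at each step because the sets $D^\eps_\alpha$ are convex.
\end{Proof}

\newpar\label{L.Dense}
\begin{Lemma}
Let $X$ be Asplund in $V$, and let $K\subseteq\widetilde B$ be canonical, convex and weak*-compact. Then $K\cap X^*$ is norm-dense in $K$.
\end{Lemma}

\begin{Proof}
Fix $f\in K$ and a rational $\eps>0$. For some $\alpha$ we have $f\in D^\eps_\alpha\setminus D^\eps_{\alpha+1}$. So $f$ belongs to a slice $\{g\in D^\eps_\alpha:g(x)>r\}$ of diameter at most $\eps$. Choose a rational $r'$ with $r<r'<f(x)$, and let
\[
K'=\{g\in K\cap D^\eps_\alpha:g(x)\geq r'\}.
\]
This set is convex and weak*-compact, and it contains $f$. It is canonical because $\eps$, $\alpha$, $x$ and $r'$ belong to $V$. Therefore $c(N(K'))$ is canonical, and it belongs to $X^*$ by Lemma~\ref{L.Descent}\,\eqref{d.3}. Its distance from $f$ is at most $\eps$.
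\end{Proof}

\section{Applications}

\subsection{The Hahn--Banach theorem and reflexivity}

\newpar\label{Pf.Examples}
We begin with Proposition~\ref{P.Examples}.

\begin{Proof}
If $X$ is uniformly convex, then $X_z$ is uniformly convex in $L[z]$, and hence reflexive there by the Milman--Pettis theorem. If $X=c_0(I)$, let $z$ also code $I$; then $X_z$ is $c_0$ or is finite-dimensional. In ZFC, reflexive spaces and $c_0$ are Asplund. All three assertions now follow from Proposition~\ref{P.Absolute}\,\eqref{a.2} and \eqref{a.3}.
\end{Proof}

\newpar\label{Pf.HB}
Next is the proof of Theorem~\ref{T.HB}.

\begin{Proof}
By \ref{P.HBP}, it suffices to find linear minorants. After dividing each continuous sublinear functional by the least positive integer that is a Lipschitz constant for it, we need only consider the set $S\in V$ of $1$-Lipschitz ones. For $p\in S$ let
\[
K_p=\{f\in\widetilde B:f(x)\leq p(x)\text{ for all }x\in X\}.
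\]
This set is convex and weak*-compact. It is nonempty by the Hahn--Banach theorem in $L[z]$, where $z$ codes $X$ and $p$. The function $(p,x)\mapsto c(N(K_p))(x)$ on $S\times X$ is canonical, so it belongs to $V$ by Lemma~\ref{L.Descent}. For each $p$ it gives a linear minorant of $p$.
\end{Proof}

\newpar\label{Pf.Reflexive}
Theorem~\ref{T.Reflexive} is proved in a similar way.

\begin{Proof}
By Proposition~\ref{P.Examples} and Theorem~\ref{T.HB}, the space $X^*$ is norming, so the natural map is isometric. Fix $\Phi\in X^{**}$. Let $z$ code $X$, $X^*$, their pairing, and $\Phi$.

In $L[z]$ the space $X_z$ is reflexive. The completion of $X^*$ there is a closed subspace of $(X_z)^*$, so it is reflexive too. By Proposition~\ref{P.Absolute}\,\eqref{a.3}, $X^*$ is absolutely reflexive.

Still in $L[z]$, extend $\Phi$ to a bounded functional on $(X_z)^*$. Reflexivity gives a point $a\in X_z\subseteq\widetilde X$ with $f(a)=\Phi(f)$ for all $f\in X^*$. Since $X^*$ norms $X$, it also norms $\widetilde X$. So $a$ is the only point of $\widetilde X$ with this property. Thus $a$ is canonical, and $a\in X$ by Lemma~\ref{L.Descent}\,\eqref{d.2}.
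\end{Proof}

\subsection{Compactness}

\newpar\label{Pf.Alaoglu}
We prove that \eqref{i.M} implies \eqref{i.A} in Theorem~\ref{T.Compact}.

\begin{Proof}
Let $X$ be Asplund. Let $\cF\in V$ be a nonempty family of weak*-closed subsets of $B_{X^*}$ with the finite intersection property. In $V[G]$, write $\overline F$ for the weak* closure of $F$ in $\widetilde B$. The set $K=\bigcap_{F\in\cF}\overline F$ is nonempty, weak*-compact and canonical.

Let $N=N(K)$, and let $C$ be the weak*-closed convex hull of $N$. If $A$ is a finite $\eps$-net for $N$, then $C\subseteq\conv A+\eps\widetilde B$. So $C$ is totally bounded in norm.

Put $M=C\cap X^*$. By Lemma~\ref{L.Descent}, both $M$ and the $1$-Lipschitz function $\varphi(g)=\dist(g,N)$ on $M$ belong to $V$. There $M$ is totally bounded. It is also norm-closed in $X^*$, and hence complete. By \eqref{i.M}, it is compact in $V$. Lemma~\ref{L.Dense} shows that $M$ is dense in $C$, so $\inf\varphi=0$. By compactness $\varphi(g)=0$ for some $g\in M$, and then $g\in N\subseteq K$.

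Suppose that $g\notin F$ for some $F\in\cF$. Then $F$ misses a weak* neighborhood of $g$ that is given by finitely many rational inequalities on points of $X$. The same inequalities show that $g\notin\overline F$, a contradiction. Therefore $g\in\bigcap\cF$.
\end{Proof}

\newpar\label{Pf.Embedding}
It remains to prove Proposition~\ref{P.Embedding}.

\begin{Proof}
In $V[G]$ the space $\widetilde M$ is compact. For $t\in\widetilde M$ let $k_t(x,y)=d(x,t)\,d(y,t)$. The map $t\mapsto k_t$ from $\widetilde M$ to $C(\widetilde M^2)$ is continuous, so the closed convex hull $C$ of its range is norm-compact. Every $k\in C$ is a symmetric positive semidefinite kernel. Put
\[
\rho_k(x,y)=k(x,x)-2k(x,y)+k(y,y).
\]
This is affine in $k$, and $\rho_{k_t}(x,y)=(d(x,t)-d(y,t))^2$. So $0\leq\rho_k\leq d^2$ for all $k\in C$. For $n,m\geq1$ consider the compact convex set
\[
C_{n,m}=\{k\in C:\rho_k(x,y)\geq1/m\text{ whenever }d(x,y)\geq1/n\}.
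\]
Let $A$ be a finite $1/(4n)$-net in $\widetilde M$. If $d(x,y)\geq1/n$, then some $t\in A$ satisfies $d(y,t)-d(x,t)\geq1/(2n)$. So the average of the $k_t$ over $t\in A$ belongs to $C_{n,m}$ for $m=4n^2|A|$. Let $m(n)$ be the least $m$ such that $C_{n,m}\neq\emptyset$, and put
\[
k=\sum_{n\geq1}2^{-n}c(C_{n,m(n)}).
\]
The restriction of $k$ to $M^2$ and the sequence $(m(n))$ are canonical, so they belong to $V$.

In $V$, the kernel $k$ defines a Hilbert space $H$ and a map $\iota\colon M\to H$ with $\langle\iota(x),\iota(y)\rangle=k(x,y)$. We have $\|\iota(x)-\iota(y)\|^2=\rho_k(x,y)$. Thus $\iota$ is $1$-Lipschitz, and $d(x,y)\geq1/n$ implies $\|\iota(x)-\iota(y)\|^2\geq2^{-n}/m(n)$. This proves (i).

For (ii), pass to an extension as in \ref{P.Collapse} in which $H$ is countable. For $n\geq1$, consider the Hilbert--Schmidt operators $T$ on $\widetilde H$ such that $\|Ta-a\|\leq1/n$ for all $a\in\iota[M]$. They form a closed convex set in the Hilbert--Schmidt norm. This set contains the projection onto the span of a finite $1/n$-net for $\iota[M]$. Let $T_n$ be its unique element of least Hilbert--Schmidt norm.

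For $j\geq1$ let $P_{n,j}$ be the spectral projection of the compact operator $T_nT_n^*$ for the interval $[1/j,\infty)$. It has finite rank. As $j\to\infty$, these projections converge strongly to the projection onto the closure of the range of $T_n$. Hence every $a\in\iota[M]$ satisfies $\|a-P_{n,j}a\|\leq2/n$ for all large $j$.

The map $(n,j,v)\mapsto P_{n,j}v$, for $v\in H$, is canonical. By Lemma~\ref{L.Descent}\,\eqref{d.2} it belongs to $V$ and takes its values in $H$. So the countable family of subspaces $P_{n,j}H$ of $H$ belongs to $V$. The size of an orthonormal set in $P_{n,j}H$ is at most the rank of $P_{n,j}$, so these subspaces are finite-dimensional. They satisfy (ii).
\end{Proof}

\subsection{Other applications}

\newpar
The choice principle in Theorem~\ref{T.Compact} is needed only for nonconvex closed sets. For uniformly convex spaces, the second assertion of the next corollary is known (see \cite{Mor08}).

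\newpar
\begin{Corollary}
If $X$ is Asplund, then every nonempty family of weak*-closed convex subsets of $B_{X^*}$ with the finite intersection property has a common point. The same holds for families of closed bounded convex subsets of an absolutely reflexive Banach space.
\end{Corollary}

\begin{Proof}
In this case the set $K$ in \ref{Pf.Alaoglu} is convex. By Lemma~\ref{L.Dense} it contains a point of $X^*$, and the last paragraph of \ref{Pf.Alaoglu} applies to that point. For the second assertion, intersect all members of the family with one of them and rescale. Then use Theorem~\ref{T.Reflexive} and the fact that closed convex sets are weakly closed.
\end{Proof}

\newpar
\begin{Corollary}
If $Y$ is Asplund and $T\colon Y\to X$ is a bounded operator with dense range, then $X$ has the Hahn--Banach property.
\end{Corollary}

\begin{Proof}
Let $p$ be a sublinear functional on $X$ with Lipschitz constant $L$. By Theorem~\ref{T.HB}, $p\circ T$ has a linear minorant $g$, and $|g(y)|\leq L\|Ty\|$ for all $y$. So $Ty\mapsto g(y)$ is well defined and bounded. Its continuous extension to $X$ is a minorant of $p$.
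\end{Proof}

\newpar
A \cstar-algebra has a faithful representation on a Hilbert space exactly when its states determine its norm \cite[\S3]{BF}. The construction of states on a separable unital \cstar-algebra in \cite[\S2]{BF} uses separability only to obtain a norm-preserving extension of a functional from a two-dimensional subspace. Theorem~\ref{T.HB}, applied to the real part of that functional, supplies the extension in any Asplund space. It follows in ZF that every unital \cstar-algebra whose underlying real Banach space is Asplund has a faithful representation.

\begin{thebibliography}{KTW20}

\bibitem[AM01]{AM}
E.~Albius and M.~Morillon, \emph{Uniform smoothness entails Hahn--Banach}, Quaest. Math. \textbf{24} (2001), 425--439.

\bibitem[BF26]{BF}
B.~Blackadar and I.~Farah, \emph{Set-theoretic absoluteness for analysts and separable \cstar-algebras without Choice}, arXiv:2602.15812.

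\bibitem[BFK23]{BFK}
B.~Blackadar, I.~Farah, and A.~Karagila, \emph{Hilbert spaces without the Countable Axiom of Choice}, M\"unster J. Math.; arXiv:2304.09602.

\bibitem[BM48]{BM}
M.~S. Brodskii and D.~P. Milman, \emph{On the center of a convex set}, Dokl. Akad. Nauk SSSR \textbf{59} (1948), 837--840.

\bibitem[DGZ93]{DGZ}
R.~Deville, G.~Godefroy, and V.~Zizler, \emph{Smoothness and renormings in Banach spaces}, Longman, 1993.

\bibitem[DM99]{DoM}
J.~Dodu and M.~Morillon, \emph{The Hahn--Banach property and the axiom of choice}, Math. Log. Q. \textbf{45} (1999), 299--314.

\bibitem[FM98]{FM}
J.~Fossy and M.~Morillon, \emph{The Baire category property and some notions of compactness}, J. London Math. Soc. (2) \textbf{57} (1998), 1--19.

\bibitem[HR98]{HR}
P.~Howard and J.~E. Rubin, \emph{Consequences of the axiom of choice}, Amer. Math. Soc., 1998.

\bibitem[Jam64]{James}
R.~C. James, \emph{Weak compactness and reflexivity}, Israel J. Math. \textbf{2} (1964), 101--119.

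\bibitem[Jec73]{JechAC}
T.~Jech, \emph{The axiom of choice}, North-Holland, 1973.

\bibitem[Jec03]{JechST}
T.~Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

\bibitem[KTW20]{KTW}
K.~Keremedis, E.~Tachtsis, and E.~Wajch, \emph{Several amazing discoveries about compact metrizable spaces in ZF}, arXiv:2008.01233.

\bibitem[LW72]{LW}
E.~B. Leach and J.~H.~M. Whitfield, \emph{Differentiable functions and rough norms on Banach spaces}, Proc. Amer. Math. Soc. \textbf{33} (1972), 120--126.

\bibitem[LS75]{LS}
J.~Lindenstrauss and C.~Stegall, \emph{Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable}, Studia Math. \textbf{54} (1975), 81--105.

\bibitem[Mor05]{Mor05}
M.~Morillon, \emph{James sequences and Dependent Choices}, Math. Log. Q. \textbf{51} (2005), 171--186.

\bibitem[Mor08]{Mor08}
M.~Morillon, \emph{Countable choice and compactness}, Topology Appl. \textbf{155} (2008); arXiv:0803.3131.

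\bibitem[Mor10]{Mor10}
M.~Morillon, \emph{Uniform Eberlein spaces and the finite axiom of choice}, arXiv:0804.0154; published version in J. Symbolic Logic \textbf{75} (2010).

\bibitem[NP75]{NP}
I.~Namioka and R.~R. Phelps, \emph{Banach spaces which are Asplund spaces}, Duke Math. J. \textbf{42} (1975), 735--750.

\bibitem[Pin72]{Pincus}
D.~Pincus, \emph{Zermelo--Fraenkel consistency results by Fraenkel--Mostowski methods}, J. Symbolic Logic \textbf{37} (1972), 721--743.

\bibitem[Szl68]{Szlenk}
W.~Szlenk, \emph{The non-existence of a separable reflexive Banach space universal for all separable reflexive Banach spaces}, Studia Math. \textbf{30} (1968), 53--61.

\end{thebibliography}

\end{document}
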